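\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{tom}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Minimal Lagrangian tori in toric K\"ahler-Einstein manifolds by one quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Goldstein: a compact toric
K\"ahler-Einstein manifold of complex dimension $n\geq 2$ has exactly one
minimal regular orbit, and this orbit is a local limit of non-flat immersed
minimal Lagrangian tori, all invariant under one $(n-1)$-torus. We write the
tori down by a single quadrature. Both their closing up and their non-flatness
come from the fact that an ellipsoid is not a polytope.
\end{abstract}

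\section{Introduction}
The purpose of this paper is to prove the main theorem of \cite{Gold} by a
direct computation on the open orbit of a toric manifold.

Throughout, $N^{2n}$ is a compact connected K\"ahler-Einstein (K-E) manifold
with positive scalar curvature, $n\geq 2$, and $T^n=\R^n/2\pi\Z^n$ acts on $N$
effectively by holomorphic isometries. (Compactness and $n\geq 2$ are implicit
in the preprint \cite{Gold}. By Myers' theorem it is the same to assume
completeness.) An orbit is regular if it has dimension $n$.

In Section 2.1 we recall the standard coordinates on $N$ and express minimality
of a Lagrangian submanifold in them. This settles the question of minimal
orbits.

In Section 2.2 we fix a primitive vector $v\in\Z^n$, which determines an
$(n-1)$-torus $T_v\subset T^n$. We write down $T_v$-invariant minimal
Lagrangian cylinders $M_a$, where $a\geq 0$ is the amplitude with which $M_a$
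oscillates about the minimal orbit.

In Section 2.3 we study the period $\Theta(a)$ of the oscillation. The cylinder
closes up when $\Theta(a)\in 2\pi\Q$, and the resulting torus can be flat only
if $\Theta$ is constant.

In Section 3 we choose $v$. As functions of $v$, the limit $\Theta(0)$ is a
Euclidean norm and the limit $\Theta(\infty)$ is a polyhedral norm. So they
differ for some $v$, and we obtain:

\begin{tom}[Goldstein]
Exactly one regular orbit $L$ of $T^n$ is a minimal Lagrangian submanifold of
$N$. There are an $(n-1)$-torus $T^{n-1}\subset T^n$ and non-flat immersed
minimal Lagrangian tori $L_k\subset N$, each invariant under $T^{n-1}$, which
converge locally to $L$. In particular the distance from $L_k$ to $L$ and the
supremum of the absolute values of the sectional curvatures of $L_k$ tend to $0$.
\end{tom}

Local convergence is meant as in \cite{Gold}. The (Hausdorff) distance from
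$L_k$ to $L$ tends to $0$, and each point of $L$ has a neighbourhood $U$ in $N$
such that $L_k\cap U$ consists of finitely many graphs $\exp(\nu_k^j)(L\cap U)$
of normal fields, with $\nu_k^j\to 0$ in $C^\infty$, uniformly in $j$, as
$k\to\infty$.

Goldstein's proof goes through special Lagrangian submanifolds for the Calabi
metric on the canonical bundle, a symplectic reduction, the stabilizers over the
boundary of the moment polytope, and the return map of a flow on a
$3$-manifold. We keep from it the plan of looking for rational values of a
rotation angle by means of analyticity, and the use of Killing fields to detect
non-flatness. The other ingredients are not needed here.

The closest argument to ours is that of Joyce \cite[Section 7]{Joy}, who treats
the cones over these tori when $N=\C P^n$. He shows that an analytic period is
non-constant by comparing its two limits. We borrow this idea. What we add is a
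formula for the period, valid for any toric K-E metric, which shows both limits
at sight and also controls flatness. For $\C P^2$ see also \cite{CU,Has}.
The statement about the orbit $L$ has other short proofs and generalizations
\cite{Pac1,OS,Pac2}, and we claim nothing new for it. The reduction of invariant
minimal Lagrangians to geodesics on a quotient surface follows Hsiang and Lawson
\cite{HsL} and is developed in \cite{Kaj,FKW}. We do not use it in the proofs,
but together with Darboux's classical treatment of surfaces of revolution
\cite[Chapter 4]{Bes} it is the source of the parametrization in Section 2.2.

\section{Minimal Lagrangian cylinders in toric K-E manifolds}
\subsection{A criterion for minimality in toric coordinates}
Scale the metric $g$ so that $\mathrm{Ric}=g$. We use three classical facts.
\begin{enumerate}
\item[(B)] (Bochner \cite{Boc}.) A compact manifold with $\mathrm{Ric}>0$ has
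$b_1=0$. On a compact flat manifold every Killing field is parallel. The first
assertion shows that our action is Hamiltonian.

\item[(T)] (Toric coordinates \cite{At,Gui,Ab}.) For an effective Hamiltonian
action of $T^n$ by holomorphic isometries on a compact connected K\"ahler
manifold $N^{2n}$, the union $N_0$ of the regular orbits is biholomorphic to
$\C^n/2\pi i\Z^n$, with coordinates $z=x+i\theta$ in which $T^n$ translates
$\theta$. There is a smooth function $\phi(x)$ with $D^2\phi>0$ such that, with
$y=D\phi(x)$,
\[
g=\sum\phi_{jk}\,(dx_jdx_k+d\theta_jd\theta_k),\qquad
\omega=2i\partial\bar\partial\phi=\sum dy_j\wedge d\theta_j .
\]
The map $D\phi$ is a diffeomorphism from $\R^n$ onto the interior of a compact
convex polytope $P$.

\item[(A)] (Analyticity \cite{Mor}.) A smooth solution of a real analytic second
order equation, elliptic at that solution, is real analytic.
\end{enumerate}

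\begin{lem}
After adding an affine function to $\phi$ and translating $x$, we have
\begin{equation}\label{MA}
\det D^2\phi=Ce^{-2\phi},\qquad \phi(0)=0,\qquad D\phi(0)=0
\end{equation}
for a constant $C>0$. Moreover $\phi$ is real analytic, and $\phi(x)\to\infty$
as $|x|\to\infty$.
\end{lem}
{\bf Proof:} The Ricci form is $-i\partial\bar\partial\log\det D^2\phi$. So the
K-E condition says that $\log\det D^2\phi+2\phi$ is affine, and we make it
constant by adding a linear function to $\phi$ (this translates $P$). Then
$\phi$ is analytic by (A), and
\[
C\int_{\R^n}e^{-2\phi}\,dx=\int_{\R^n}\det D^2\phi\,dx=\mathrm{vol}(P)<\infty .
\]
Hence the open convex sets $\{\phi<c\}$ have finite volume, and so they are
bounded. Thus $\phi\to\infty$ and $\phi$ has a minimum. Move the minimum point
to $x=0$ and subtract the minimum value. Q.E.D.

\medskip
Let $\Omega=dz_1\wedge\dots\wedge dz_n$. If $M\subset N_0$ is an immersed
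Lagrangian submanifold, the value of $\Omega$ on a local frame of $M$ is
non-zero. Its argument $\beta$ is well defined modulo $\pi$, so $d\beta$ is a
$1$-form on $M$. The next lemma is a case of the well-known formula for the mean
curvature form (see \cite{HL,Oh}). We include the computation.

\begin{lem}
$M$ is minimal iff $d\beta=\sum y_j\,d\theta_j$ on $M$.
\end{lem}
{\bf Proof:} The form $\Omega$ is holomorphic, and $|\Omega|^2$ is a constant
multiple of $1/\det D^2\phi$, hence of $e^{2\phi}$. Therefore
\[
\nabla\Omega=\partial\log|\Omega|^2\otimes\Omega
=\Big(\sum y_j\,dz_j\Big)\otimes\Omega .
\]
Let $e_1,\dots,e_n$ be a local orthonormal frame of $M$. It is a unitary frame
of $N$ along $M$. Put $w=\Omega(e_1,\dots,e_n)$. For a vector field $X$ tangent
to $M$, the Leibniz rule gives
\[
X(w)/w=\sum y_j\,dz_j(X)+i\sum g(\nabla_Xe_j,Je_j).
\]
Since $Je_j$ is normal to $M$ and $J$ is parallel,
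$g(\nabla_Xe_j,Je_j)=g(\nabla_{e_j}X,Je_j)=g(JX,\nabla_{e_j}e_j)$. Taking
imaginary parts we get
\[
d\beta(X)=\sum y_j\,d\theta_j(X)+g(JX,H),
\]
where $H$ is the trace of the second fundamental form. Every normal vector has
the form $JX$, and the lemma follows. Q.E.D.

\begin{cor}
The orbit $L=\{x=0\}$ is the only regular orbit which is a minimal Lagrangian
submanifold.
\end{cor}
{\bf Proof:} A regular orbit $\{x=\mathrm{const}\}$ is Lagrangian, and $\beta$
is constant on it. So it is minimal iff $y=0$, that is, iff $x=0$. Q.E.D.

\subsection{Invariant cylinders via a quadrature}
The origin $D\phi(0)$ is an interior point of $P$. For $v\in\R^n$ we define
\[
\|v\|=\langle v,D^2\phi(0)^{-1}v\rangle^{1/2},\qquad
p(v)=\inf\{r>0 : v\in rP\}.
\]

Fix a primitive vector $v\in\Z^n$, and let
$T_v=\{\theta:\langle v,\theta\rangle\in2\pi\Z\}$. Acting on $z$ by an element
of $GL(n,\Z)$, and on $y$ and $v$ by its inverse transpose, changes neither
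(\ref{MA}) nor the numbers $\|v\|$, $p(\pm v)$. So we may assume that
$v=(1,0,\dots,0)$ and $T_v=\{\theta_1=0\}$.

The point $tv$ is interior to $P$ exactly when $t$ lies in
$I=(-1/p(-v),\,1/p(v))$. For $t\in I$ define $x(t)$ by $D\phi(x(t))=tv$, and put
$h(t)=\phi(x(t))$. These functions are analytic. Writing $(\phi^{jk})$ for the
inverse of $D^2\phi$, we have
\begin{equation}\label{der}
\frac{dx_1}{dt}=\phi^{11}>0,\qquad
\frac{dh}{dt}=t\,\frac{dx_1}{dt}=t\,\phi^{11}.
\end{equation}
Thus $h=\frac12\|v\|^2t^2+O(t^3)$, and $t\,dh/dt>0$ for $t\neq0$. At the ends of
$I$ the point $x(t)$ leaves every compact set, so $h\to\infty$ there by Lemma 1.
It follows that $(e^{2h}-1)/t^2$ is a positive analytic function on $I$, and that
\[
q=t\sqrt{(e^{2h}-1)/t^2},\qquad\text{which satisfies}\qquad 1+q^2=e^{2h},
\]
is an increasing analytic diffeomorphism $I\to\R$, with $dq/dt=\|v\|$ at $t=0$.

From now on we use $q$ as the parameter, and write $t(q)$ and $x(q)$. Everything
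will be expressed through the function
\[
F(q)=\frac{q}{t(q)\sqrt{1+q^2}} .
\]
It is positive and analytic on $\R$, and
\begin{equation}\label{lim}
F(0)=\|v\|,\qquad \lim_{q\to\pm\infty}F(q)=p(\pm v).
\end{equation}
Since $dh/dq=q/(1+q^2)$, the second equation in (\ref{der}) becomes
\begin{equation}\label{xq}
\frac{dx_1}{dq}=\frac{F(q)}{\sqrt{1+q^2}} .
\end{equation}

For $a\geq0$ let $M_a$ be the cylinder parametrized by $u\in\R$ and
$(\theta_2,\dots,\theta_n)\in T_v$ as follows:
\begin{equation}\label{cyl}
x=x(a\sin u),\qquad \theta_1=s_a(u):=\int_0^uF(a\sin\sigma)\,d\sigma .
\end{equation}

\begin{lem}
$M_a$ is an immersed $T_v$-invariant minimal Lagrangian submanifold of $N$.
\end{lem}
{\bf Proof:} Put $q=a\sin u$, and let a dot denote $d/du$. Invariance is clear,
and we have an immersion because $\dot\theta_1=F>0$. On $M_a$ we have
$y=(t,0,\dots,0)$, where $t$ and $\theta_1$ depend only on $u$. Hence
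$\omega=dt\wedge d\theta_1=0$ on $M_a$.

Let $m=\dot q/\sqrt{1+q^2}$. By (\ref{xq}) we have $\dot x_1=Fm$, so
\[
\Omega(\partial_u,\partial_{\theta_2},\dots,\partial_{\theta_n})
=i^{n-1}(\dot x_1+i\dot\theta_1)=i^nF\,(1-im).
\]
Thus $\beta=n\pi/2-\arctan m$. From $\ddot q=-q$ we get
$\dot m=-q(1+m^2)/\sqrt{1+q^2}$, and therefore
\[
\dot\beta=\frac{q}{\sqrt{1+q^2}}=tF=t\,\dot\theta_1 .
\]
This is the condition of Lemma 2. Q.E.D.

\medskip
{\bf Remark:} The model for (\ref{cyl}) is the unit sphere. There $F=1$, $q$ is
the tangent of the latitude, and $q=a\sin\theta_1$ is a great circle. In general
only the rate at which the longitude advances has to be changed.

\subsection{The period and closed cylinders}
When $u$ increases by $2\pi$, the point $x$ returns to its position and
$\theta_1$ increases by
\[
\Theta(a)=\int_0^{2\pi}F(a\sin u)\,du .
\]
The integrand is analytic in $(a,u)\in\R^2$, so $\Theta$ is analytic on $\R$.

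\begin{lem}
Suppose that $\Theta$ is not constant, $a>0$ and $\Theta(a)\in2\pi\Q$. Then
$M_a$ is an immersed torus, and it is not flat.
\end{lem}
{\bf Proof:} Choose an integer $d>0$ with $d\,\Theta(a)\in2\pi\Z$. Then
(\ref{cyl}) descends to an immersion of the torus $(\R/2\pi d\Z)\times T_v$.

Suppose that this torus is flat. By (B) its Killing fields
$\partial_{\theta_2},\dots,\partial_{\theta_n}$ are parallel, so their Gram
determinant is constant. By Cramer's rule and (\ref{MA}) this determinant is
\[
\det(\phi_{jk})_{j,k\geq2}=\phi^{11}\det D^2\phi=Ce^{-2h}\phi^{11}.
\]
So $e^{-2h}\phi^{11}$ equals a constant $c$ for $|q|\leq a$. In this range
(\ref{der}) gives $\frac{d}{dt}(1-e^{-2h})=2ct$. Hence $1-e^{-2h}=ct^2$, and
\[
F^2=\frac{q^2}{t^2(1+q^2)}=\frac{1-e^{-2h}}{t^2}=c .
\]
Thus $\Theta$ is constant on $[0,a]$, and by analyticity on all of $\R$. This is
a contradiction. Q.E.D.

\section{Non-flat tori near the minimal orbit}
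It remains to make $\Theta$ non-constant.

\begin{lem}
There is a primitive $v\in\Z^n$ such that
\begin{equation}\label{neq}
2\|v\|\neq p(v)+p(-v).
\end{equation}
For any such $v$ the function $\Theta$ is not constant.
\end{lem}
{\bf Proof:} Both sides of (\ref{neq}) are norms on $\R^n$. If they agreed on all
primitive vectors, they would agree on $\Q^n$ and hence everywhere. The unit ball
of the left side is an ellipsoid. Since $P$ is a polytope, $p$ is a maximum of
finitely many linear functions. So is the right side, whose unit ball is
therefore a polytope. As $n\geq2$, the two balls are different.

By (\ref{lim}) the function $F$ is bounded, and bounded convergence gives
\[
\Theta(0)=2\pi\|v\|,\qquad
\lim_{a\to\infty}\Theta(a)=\pi\big(p(v)+p(-v)\big).
\]
These two numbers differ by (\ref{neq}). Q.E.D.

\medskip
{\bf Remark:} For $\C P^n$ we have
$\phi=\frac{n+1}{2}\log(1+\sum e^{2x_j})-\sum x_j+\mathrm{const}$. With
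$v_0=-(v_1+\dots+v_n)$, condition (\ref{neq}) reads
$(2\sum_{j=0}^nv_j^2)^{1/2}\neq\max_jv_j-\min_jv_j$. It fails only for the
permutations of $(1,-1,0,\dots,0)$, which is the exceptional case in
\cite[Section 7]{Joy}.

\medskip
We can now prove the theorem of the introduction. The subtorus may be any $T_v$
for which (\ref{neq}) holds.

\begin{thm}
Exactly one regular orbit $L$ of $T^n$ is a minimal Lagrangian submanifold of
$N$. There are an $(n-1)$-torus $T^{n-1}\subset T^n$ and non-flat immersed
minimal Lagrangian tori $L_k\subset N$, each invariant under $T^{n-1}$, which
converge locally to $L$. In particular the distance from $L_k$ to $L$ and the
supremum of the absolute values of the sectional curvatures of $L_k$ tend to $0$.
\end{thm}
{\bf Proof:} The first assertion is Corollary 1. Take $v$ as in Lemma 5 and put
$T^{n-1}=T_v$. Being analytic and non-constant, $\Theta$ is not constant on any
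interval $(0,1/k)$. By the intermediate value theorem there is $a_k\in(0,1/k)$
with $\Theta(a_k)\in2\pi\Q$. By Lemmas 3 and 4, $L_k=M_{a_k}$ is a non-flat
immersed $T^{n-1}$-invariant minimal Lagrangian torus.

We check the convergence. The map $s_a$ is a diffeomorphism of $\R$, so we can
define $f_a:\R\to\R^n$ by $f_a(s_a(u))=x(a\sin u)$. Then $M_a$ is the image in
$N_0$ of the graph $x=f_a(\theta_1)$, $\theta\in\R^n$. For each $r\geq0$,
\[
f_a^{(r)}(s_a(u))=\Big(\frac{1}{F(a\sin u)}\,\frac{\partial}{\partial u}\Big)^r
x(a\sin u).
\]
The right side is smooth in $(a,u)$, is $2\pi$-periodic in $u$, and vanishes for
$a=0$. Hence
\begin{equation}\label{conv}
\sup_{\R}|f_a^{(r)}|\to0\quad\text{as }a\to0,\quad\text{for every }r\geq0.
\end{equation}
So the distance from $L_k$ to $L$ tends to $0$. Also the induced metrics, written
in the coordinates $\theta\in\R^n$, converge uniformly with all derivatives to
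the constant metric $D^2\phi(0)$. So their sectional curvatures tend to $0$
uniformly.

Finally we pass to normal graphs. A slice $\{\theta=\theta^0\}$ is orthogonal to
$L$. It is totally geodesic, being a component of the fixed set of the isometry
$(x,\theta)\mapsto(x,2\theta^0-\theta)$ of $N_0$. Using also the
$T^n$-invariance, we see that near the zero section the normal exponential map of
$L$ is $(\nu,\theta)\mapsto(E(\nu),\theta)$. Here $E$ is a diffeomorphism between
neighbourhoods $B'$ and $B$ of $0\in\R^n$, with $E(0)=0$. After discarding
finitely many $k$ we have $L_k\subset B\times T^n$. Given a point of $L$, take a
small coordinate cube $W\subset T^n$ around it, and let $U=B\times W$. Then
$L_k\cap U$ is the union of the graphs $\exp(\nu_k^j)(L\cap U)$, where
\[
\nu_k^j(\theta)=E^{-1}\big(f_{a_k}(\theta_1+2\pi j)\big),\qquad j\in\Z .
\]
The function $f_{a_k}$ has the period $\Theta(a_k)\in2\pi\Q$, so for each $k$
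only finitely many of these graphs are distinct. By (\ref{conv}), $\nu_k^j\to0$
in $C^\infty$, uniformly in $j$. Q.E.D.

\end{document}
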